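# A short proof of the consistency of Wasserstein principal curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Warren, Afanassiev, Kobayashi, Kim and Schiebinger showed that an injective curve of probability measures can be recovered by fitting a length-penalized polygon to empirical measures whose time labels are missing. We give a short, self-contained proof of this theorem. It uses one comparison inequality, an elementary rigidity property of arcs, and Hoeffding's inequality. It needs no Γ-convergence, Hausdorff measure or reproducing kernel Hilbert space. The same argument covers data measured with finitely many reads, and it removes the passage to subsequences and the growth condition on the number of samples per time point.

## 1. Introduction

The first principal component summarizes a distribution by a line, and a principal curve summarizes it by a curve [6]. Warren et al. [17] carried this idea to the Wasserstein space, with single-cell RNA-sequencing in mind. A developing population of cells is a curve of probability measures, and each sequenced embryo gives an empirical measure near one point of that curve. When the ages of the embryos are not recorded, their order must be read from the geometry of the data.

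The model is as follows. Let $V\subset\mathbb R^D$ be compact and convex, and let $(\rho_t)_{t\in[0,1]}$ be a continuous curve in $(\mathcal P(V),W_2)$. Hidden times $t_1,\dots,t_N$ are drawn i.i.d. from a law with support $[0,1]$, such as the uniform law. Given the times, we draw $M$ samples from each $\rho_{t_n}$, all independently, and form their empirical measure $\hat\rho_{t_n}$. The data are

$$\hat\Lambda_{N,M}=\frac1N\sum_{n=1}^N\delta_{\hat\rho_{t_n}}.$$

### 1.1. Contributions and overview

The estimator of [17] chooses knots $z_1,\dots,z_K\in\mathcal P(V)$ minimizing

$$\frac1N\sum_{n=1}^N\min_{k}W_2^2(\hat\rho_{t_n},z_k)+\beta\sum_{k=1}^{K-1}W_2(z_k,z_{k+1}).$$

It joins successive knots by geodesics and traverses the result at constant speed, giving a curve $\gamma:[0,1]\to\mathcal P(V)$. Let $r$ be the constant-speed reparametrization of $\rho$. The data do not reveal the direction of time, so we measure the error by

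$$\operatorname{err}(\gamma)=\min\Big\{\sup_s W_2\big(\gamma(s),r(s)\big),\ \sup_s W_2\big(\gamma(s),r(1-s)\big)\Big\}.$$

Write $\mathcal E(\hat\Lambda_{N,M},K,\beta)$ for the supremum of this error over all choices of minimizing knots and geodesics.

**Theorem 1.1 (Consistency of Wasserstein principal curves).** *Suppose that $\rho$ is injective and has finite $W_2$-length. Let $M=M_N\to\infty$ at any rate. Then, with probability 1,*

$$\lim_{\beta\to0}\ \limsup_{N,K\to\infty}\ \mathcal E(\hat\Lambda_{N,M},K,\beta)=0. \tag{1.1}$$

*The same holds for data measured with finitely many reads, under condition (3.1) below. If the data are exact and all data sets are initial segments of one infinite array, then $M$ need not be tied to $N$: the upper limit may be taken over $N,M,K\to\infty$.*

Lipschitz and absolutely continuous curves have finite length. Theorem 1.1 therefore contains [17, Theorem 1.1], in the sense made precise there by Corollary 4.3, Theorem 3.1 and Proposition 3.2. Remark 4.1 recovers the subsequential wording of that paper.

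The proof has three steps. Let $L$ be the length of $\rho$.

1. Knots placed on $\rho$ itself are admissible. Comparison with them shows that the estimator has length at most about $L$ and fits the data almost perfectly.
2. Every limit of estimators is therefore an $L$-Lipschitz curve covering the range of $\rho$. The only such curves are $r$ and its reversal.
3. The measure $\hat\Lambda_{N,M}$ is an average of $N$ independent terms, so it concentrates at a speed that does not depend on $M$.

Section 2 treats the first two steps in a compact metric space, and Section 3 treats the third. Section 4 combines them and draws the consequence for seriation. The complete proofs are in Appendices A and B. No result of [17] is used.

### 1.2. Related work

**Comparison to the original proof.** The only earlier proof of Theorem 1.1 that we know is that of [17]. It first proves, by Γ-convergence at fixed $\beta$, that discrete minimizers approach minimizers of a continuum problem (Theorem 2.6 there). It then sends $\beta\to0$ in the continuum problem. The limit is identified using Hausdorff measure, a case analysis of excursions away from $\rho$, and a second case analysis of non-injective parametrizations (Theorem 4.2 and Lemma A.9). The sampling step builds a kernel metric on $\mathcal P(V)$ from an embedding into $\ell^2$, and applies Rademacher bounds and a union bound over batches (Appendix B and Theorem 3.1). Finite reads require further imported estimates.

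We keep three ideas from that proof: using the true curve as a competitor, extracting a limit that covers its range, and concluding almost sure convergence by Borel–Cantelli. The savings come from three changes. We compare the *discrete* minimizer directly with the truth, so the continuum problem never appears. One inequality, used twice, replaces both case analyses. And we apply concentration across batches rather than within each batch.

**Comparison to other work on principal curves.** Length constraints were introduced in [8], and length penalties are studied in [10, 12]. The closest consistency theorem outside [17] is due to Delattre and Fischer [4]. They estimate the range of a possibly self-intersecting curve in $\mathbb R^D$ under vanishing noise, using a length constraint selected from the data. Their proof also compares with the true curve and uses compactness, together with the Cauchy–Crofton formula. It gives Hausdorff convergence in probability.

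The link between the length of an arc and shortest paths through its points goes back to Menger, and Giesen [5] used it for curve reconstruction. Our Proposition 2.1 is a one-dimensional case of Lipschitz–volume rigidity [11], and its content is implicit in [17]. Projecting by a distance function, as in Lemma A.1, is the textbook way to bound the measure of an arc from below [1, §4.4].

**Comparison to work on hierarchical sampling.** Catalano and Lavenant [3] give quantitative results for laws of random measures. Passeggeri, Shenoy and Ye [13] prove a law of large numbers for hierarchical empirical measures on Euclidean space. Our Lemma 3.1 is Varadarajan's argument [15] with Hoeffding's inequality in place of the strong law, and we do not claim it as new.

## 2. Discrete principal curves in metric spaces

Let $(X,d)$ be a compact metric space. A *curve* is a continuous map $[0,1]\to X$. Its length is the supremum of the lengths of its inscribed polygons. An *arc* is an injective curve of finite length.

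Fix an arc $\rho$, with length $L>0$ and range $P$. Composing with an increasing homeomorphism of $[0,1]$ gives the constant-speed parametrization $r$, which satisfies

$$\operatorname{Length}(r|_{[a,b]})=L(b-a)\qquad(0\le a\le b\le1);$$

see [2, §2.5]. In particular $r$ is $L$-Lipschitz. We define $\operatorname{err}$ as in the introduction, with $d$ in place of $W_2$.

**Proposition 2.1 (Rigidity of arcs).** *Let $g:[0,1]\to X$ be $L$-Lipschitz, with range containing $P$. Then either $g(s)=r(s)$ for all $s$, or $g(s)=r(1-s)$ for all $s$.*

The proof is in Appendix B.1. The idea is that covering $P$ takes all the time available to $g$, so $g$ can neither leave $P$ nor turn back.

Now suppose that $X$ is geodesic. We give $\mathcal P(X)$ the topology of weak convergence, which is metrizable and is written $\rightharpoonup$. For $\Xi\in\mathcal P(X)$ and nonempty $S\subset X$, put

$$\operatorname{Fit}(\Xi,S)=\int_X d^2(x,S)\,d\Xi(x).$$

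For $K\ge1$ and $\beta>0$, the objective

$$\operatorname{Fit}(\Xi,\{z_1,\dots,z_K\})+\beta\sum_{k=1}^{K-1}d(z_k,z_{k+1}) \tag{2.1}$$

is continuous on the compact space $X^K$, so it has minimizers. A *discrete principal curve* for $(\Xi,K,\beta)$ joins the successive knots of a minimizer by geodesics, at constant speed. Let $\mathcal E(\Xi,K,\beta)$ be the supremum of $\operatorname{err}$ over all such curves.

The errors due to noise and discretization are collected in one number:

$$\eta(\Xi,K)=\int_X\big(d(x,P)+L/K\big)^2\,d\Xi(x).$$

**Theorem 2.2 (Deterministic consistency).** *Let $X$ be a compact geodesic space, and let $\Lambda\in\mathcal P(X)$ have support $P$.*

1. *If $\Lambda_j\rightharpoonup\Lambda$, $\beta_j\to0$ and $\eta(\Lambda_j,K_j)/\beta_j\to0$, then $\mathcal E(\Lambda_j,K_j,\beta_j)\to0$.*
2. *We have*
$$\lim_{\beta\to0}\ \limsup_{\Xi\rightharpoonup\Lambda,\ K\to\infty}\ \mathcal E(\Xi,K,\beta)=0.$$

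The upper limit in (2) is taken over shrinking neighborhoods of $\Lambda$, with $\Xi=\Lambda$ allowed. The proof is in Appendix B.1. It uses minimality only through the inequality

$$\operatorname{Fit}(\Xi,\Gamma)+\beta\operatorname{Length}(\gamma)\le\eta(\Xi,K)+\beta L, \tag{2.2}$$

which holds for every discrete principal curve $\gamma$, with range $\Gamma$.

## 3. Sampling in the space of probability measures

We use two standard facts. For a compact metric space $V$, the distance $W_2$ metrizes weak convergence on $\mathcal P(V)$ [16, Theorem 6.9], so $(\mathcal P(V),W_2)$ is compact. If $V$ is a compact convex subset of $\mathbb R^D$, this space is also geodesic [14, Theorem 5.27].

The following lemma will be applied first in $V$ and then in $\mathcal P(V)$.

**Lemma 3.1 (Empirical measures of perturbed samples).** *Let $X$ be a compact metric space and $\Lambda\in\mathcal P(X)$. For each $N$, let $x_{N,1},\dots,x_{N,N}$ be independent random points of $X$. Suppose there are random points $y_{N,n}$, each with law $\Lambda$, such that*

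$$\frac1N\sum_{n=1}^N\mathbb E\,d(x_{N,n},y_{N,n})\to0.$$

*Then $\frac1N\sum_n\delta_{x_{N,n}}\rightharpoonup\Lambda$ almost surely. The dependence between different values of $N$ may be arbitrary.*

Given $\Lambda\in\mathcal P(\mathcal P(V))$, draw $\mu_1,\dots,\mu_N$ i.i.d. from $\Lambda$. From each $\mu_n$, independently, draw a batch $v_{n,1},\dots,v_{n,M}$ of i.i.d. samples, with empirical measure $\hat\mu_n^M$. Put $\hat\Lambda_{N,M}=\frac1N\sum_n\delta_{\hat\mu_n^M}$.

In the *finite-read model*, $V$ is the probability simplex, and the cell $v_{n,m}$ receives a possibly random number $R_{n,m}$ of reads. Given the cells and the read counts, we observe

$$\tilde v_{n,m}\sim R_{n,m}^{-1}\operatorname{Multinomial}(R_{n,m},v_{n,m}),$$

or an arbitrary point of $V$ if $R_{n,m}=0$. Different batches remain independent. Replacing $v_{n,m}$ by $\tilde v_{n,m}$ defines $\tilde\mu_n^M$ and $\tilde\Lambda_{N,M}$. We assume that

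$$\frac1{NM}\sum_{n,m}\mathbb E\,\frac1{1+R_{n,m}}\to0\qquad(N\to\infty). \tag{3.1}$$

**Theorem 3.2 (Iterated Glivenko–Cantelli theorem).** *Let $V$ be a compact metric space and $\Lambda\in\mathcal P(\mathcal P(V))$. Each of the following holds almost surely.*

1. *If $M=M_N\to\infty$, then $\hat\Lambda_{N,M}\rightharpoonup\Lambda$.*
2. *In the finite-read model, if $M=M_N\to\infty$ and (3.1) holds, then $\tilde\Lambda_{N,M}\rightharpoonup\Lambda$.*
3. *If all data sets are taken from one infinite array $(v_{n,m})_{n,m\ge1}$, then $\hat\Lambda_{N,M}\rightharpoonup\Lambda$ as $\min(N,M)\to\infty$.*

The lemma and the theorem are proved in Appendix B.2. In [17], almost sure convergence of the whole sequence requires $M\ge C(\log N)^q$ for some $q>1$, and Remark 3.6 there leaves slower growth open. Part (1) shows that no growth condition is needed.

**Remark 3.3.** Condition (3.1) covers both read models of [17]. It clearly holds if $R_{n,m}\to\infty$ uniformly. In the other model, each batch distributes $R$ reads multinomially among its cells, with probabilities $u_1,\dots,u_M$, and $M/R\to0$. The hypothesis imposed there, [9, Assumption 2.3], gives a constant $c>0$ such that all but $o(M)$ of the $u_m$ are at least $c/M$. For $B\sim\operatorname{Binomial}(R,u)$ with $u>0$,

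$$\mathbb E\frac1{1+B}=\frac{1-(1-u)^{R+1}}{(R+1)u}\le\frac1{Ru}.$$

The average in (3.1) is therefore at most $M/(cR)+o(1)$.

## 4. Application to curve recovery and seriation

*Proof of Theorem 1.1.* Take $X=(\mathcal P(V),W_2)$, and let $\Lambda$ be the law of $\rho_{t_1}$. Since $\rho$ is continuous and $t_1$ has full support, the support of $\Lambda$ is $P$. In each of the three settings, Theorem 3.2 shows that the data measure converges to $\Lambda$ on an event of probability 1. On that event, Theorem 2.2(2) gives (1.1). ∎

**Remark 4.1 (The inner limit).** For fixed $\beta$, inequality (2.2) gives the estimators a common Lipschitz constant. By the Arzelà–Ascoli theorem they have uniform subsequential limits $\gamma^\beta$ as $N,K\to\infty$. By (1.1), $\operatorname{err}(\gamma^\beta)\to0$ as $\beta\to0$, however these limits are chosen. Along a subsequence with a fixed orientation, $\gamma^\beta$ converges uniformly to $r$ or to its reversal. This is the formulation in [17, Corollary 4.3]. That corollary, for a general compact geodesic space, follows in the same way from Theorem 2.2(2).

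**Remark 4.2 (A single limit).** We have

$$\eta(\hat\Lambda_{N,M},K)\le\frac2N\sum_{n=1}^NW_2^2(\hat\rho_{t_n},\rho_{t_n})+\frac{2L^2}{K^2}.$$

By Theorem 2.2(1), all parameters may be sent to their limits together, provided that $\beta\to0$ more slowly than the right side.

Uniform convergence yields the ordering, as in [17, Proposition 4.4]. A *pseudotime* of $x$ along $\gamma$ is a minimizer of $\tau\mapsto d(x,\gamma(\tau))$.

**Corollary 4.3 (Recovery of the ordering).** *Fix $s_1<\dots<s_T$ in $[0,1]$. There is $\delta>0$ with the following property. If $\operatorname{err}(\gamma)\le\delta$ and $d(x_i,r(s_i))\le\delta$ for all $i$, then any pseudotimes of $x_1,\dots,x_T$ along $\gamma$ are strictly increasing or strictly decreasing.*

The proof is in Appendix B.3.

## 5. Discussion

Consistency does not require knowing the limit of the estimator at fixed $\beta$, and the proof is short mainly because it never identifies that limit. Accordingly, we do not reprove the stability and discretization theorems of [17] for general data distributions, which are of independent interest. As in [17], we obtain no rate of convergence, and we do not analyze the algorithm used to compute the knots.

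The argument applies to any constant-speed curves satisfying (2.2). For example, continuum principal curves for $\Lambda$ satisfy it with $\eta=0$, by comparison with $r$. This gives [17, Theorem 4.2], with no need for $X$ to be geodesic. Similarly, Theorem 2.2(1) remains true for knots that minimize (2.1) only up to an error $o(\beta_j)$.

## Appendix A. A property of arcs in metric spaces

Write $|A|$ for the Lebesgue measure of $A\subset\mathbb R$. An $L$-Lipschitz real function of a real variable multiplies outer measure by at most $L$, as one sees by covering with intervals.

**Lemma A.1 (Time needed to cover a subarc).** *Let $g:[0,1]\to X$ be $L$-Lipschitz, let $A\subset[0,1]$ be closed, and let $0\le a<b\le1$. If $g(A)\supset r([a,b])$, then $|A|\ge b-a$.*

*Proof.* Take a partition $a=a_0<\dots<a_J=b$, and put

$$A_i=A\cap g^{-1}\big(r([a_{i-1},a_i))\big),\qquad c_i=d\big(r(a_{i-1}),r(a_i)\big).$$

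Since $r$ is injective, the $A_i$ are disjoint Borel sets. By hypothesis, $g(A_i)=r([a_{i-1},a_i))$.

The function $u\mapsto d(r(a_{i-1}),g(u))$ is $L$-Lipschitz. By the intermediate value theorem along $r$, its values on $A_i$ include all of $[0,c_i)$. Hence $c_i\le L|A_i|$, and so $\sum_ic_i\le L|A|$. Taking the supremum over partitions gives $L(b-a)\le L|A|$. ∎

## Appendix B. Deferred proofs

### B.1. Proofs for Section 2

*Proof of Proposition 2.1.* By Lemma A.1, the closed set $g^{-1}(P)$ has measure 1, so it is all of $[0,1]$. The map $r^{-1}$ is continuous on $P$, because $r$ is a continuous injection of a compact space. Thus $f=r^{-1}\circ g$ is a continuous map of $[0,1]$ onto $[0,1]$.

For $u<v$, the set $f([u,v])$ contains the interval between $f(u)$ and $f(v)$. Lemma A.1 with $A=[u,v]$ therefore gives

$$|f(u)-f(v)|\le v-u.$$

So $f$ is a 1-Lipschitz surjection, and it can take the values $0$ and $1$ only at opposite endpoints. After reversing $g$ if necessary, $f(0)=0$ and $f(1)=1$. Then $f(u)\le u$ and $1-f(u)\le1-u$, so $f(u)=u$. ∎

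*Proof of Theorem 2.2.*

*Step 1: the inequality (2.2).* Consider the knots $r(k/K)$, $1\le k\le K$. Their successive distances sum to at most $L$, and every point of $P$ lies within $L/K$ of one of them. The objective (2.1) at these knots is therefore at most $\eta(\Xi,K)+\beta L$.

A discrete principal curve passes through its knots, and its length is the sum of their successive distances. So the left side of (2.2) is at most the minimum of (2.1). This proves (2.2).

*Step 2: part (1).* Suppose that (1) fails. Along a subsequence there are then discrete principal curves $\gamma^j$, with ranges $\Gamma^j$, such that $\operatorname{err}(\gamma^j)>\varepsilon$ for a fixed $\varepsilon>0$. Write $\eta_j=\eta(\Lambda_j,K_j)$. By (2.2),

$$\operatorname{Length}(\gamma^j)\le L+\eta_j/\beta_j\to L,\qquad \operatorname{Fit}(\Lambda_j,\Gamma^j)\le\eta_j+\beta_jL\to0.$$

Each $\gamma^j$ has constant speed, so its length is a Lipschitz constant for it. By the Arzelà–Ascoli theorem, a further subsequence converges uniformly to an $L$-Lipschitz curve $g$, with range $G$.

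It follows that $d^2(\cdot,\Gamma^j)\to d^2(\cdot,G)$ uniformly on $X$. Together with $\Lambda_j\rightharpoonup\Lambda$, this gives

$$\operatorname{Fit}(\Lambda,G)=\lim_j\operatorname{Fit}(\Lambda_j,\Gamma^j)=0.$$

So the closed set $G$ has full $\Lambda$-measure, and hence contains the support $P$. By Proposition 2.1, $g$ is $r$ or its reversal. This contradicts $\operatorname{err}(\gamma^j)>\varepsilon$.

*Step 3: part (2).* The function $d^2(\cdot,P)$ is continuous and vanishes on the support of $\Lambda$. Hence

$$\eta(\Xi,K)\le2\operatorname{Fit}(\Xi,P)+2L^2/K^2\to0\qquad\text{as }\Xi\rightharpoonup\Lambda,\ K\to\infty.$$

If (2) fails, there are $\varepsilon>0$ and $\beta_j\to0$ at which the upper limit exceeds $\varepsilon$. For each $j$ we can then choose $K_j$, and $\Lambda_j$ within $1/j$ of $\Lambda$ in a fixed metric for weak convergence, such that

$$\eta(\Lambda_j,K_j)\le\beta_j^2\qquad\text{and}\qquad\mathcal E(\Lambda_j,K_j,\beta_j)>\varepsilon.$$

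This contradicts (1). ∎

### B.2. Proofs for Section 3

*Proof of Lemma 3.1.* The space $C(X)$ is separable, and Lipschitz functions are dense in it. So weak convergence can be tested on a countable family of 1-Lipschitz functions $\varphi$ with $|\varphi|\le1$.

Fix such a $\varphi$, and put $S_N=\frac1N\sum_n\varphi(x_{N,n})$. Then

$$\Big|\mathbb ES_N-\int\varphi\,d\Lambda\Big|\le\frac1N\sum_n\mathbb E\,d(x_{N,n},y_{N,n})\to0.$$

Hoeffding's inequality [7] for an average of $N$ independent variables in $[-1,1]$ gives

$$\mathbb P\big(|S_N-\mathbb ES_N|>\varepsilon\big)\le2e^{-N\varepsilon^2/2}.$$

This is summable for every $\varepsilon>0$. By the Borel–Cantelli lemma, $S_N\to\int\varphi\,d\Lambda$ almost surely. ∎

*Proof of Theorem 3.2.*

(1) Consider a single batch with infinitely many samples. Condition on $\mu_1$ and apply Lemma 3.1 in $V$, taking both the $x$'s and the $y$'s to be these samples. This gives $W_2(\hat\mu_1^M,\mu_1)\to0$ almost surely as $M\to\infty$. By bounded convergence,

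$$\mathbb E\,W_2(\hat\mu_1^M,\mu_1)\to0.$$

Now apply Lemma 3.1 in $(\mathcal P(V),W_2)$, with $x_{N,n}=\hat\mu_n^{M_N}$ and $y_{N,n}=\mu_n$.

(2) Condition on the cells and the read counts. For a cell $v$ with $R\ge1$ reads,

$$\mathbb E\|\tilde v-v\|^2=\frac1R\sum_iv_i(1-v_i)\le\frac1R.$$

For $R=0$ we have $\|\tilde v-v\|^2\le2$. Both bounds are at most $2/(1+R)$. Coupling each cell with its measurement gives

$$\frac1N\sum_n\mathbb E\,W_2^2(\tilde\mu_n^M,\hat\mu_n^M)\le\frac2{NM}\sum_{n,m}\mathbb E\frac1{1+R_{n,m}}\to0.$$

By the Cauchy–Schwarz and triangle inequalities and the proof of (1), $\frac1N\sum_n\mathbb E\,W_2(\tilde\mu_n^M,\mu_n)\to0$. Apply Lemma 3.1 with $x_{N,n}=\tilde\mu_n^{M_N}$ and $y_{N,n}=\mu_n$.

(3) Put $\Delta_n^q=\sup_{M\ge q}W_2(\hat\mu_n^M,\mu_n)$. These variables are bounded and i.i.d. in $n$. By the almost sure convergence in the proof of (1), $\mathbb E\Delta_1^q\to0$ as $q\to\infty$. For 1-Lipschitz $\varphi$ and all $M\ge q$,

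$$\Big|\int\varphi\,d\hat\Lambda_{N,M}-\frac1N\sum_n\varphi(\mu_n)\Big|\le\frac1N\sum_n\Delta_n^q.$$

By the strong law of large numbers, the two averages converge to $\int\varphi\,d\Lambda$ and $\mathbb E\Delta_1^q$. Almost surely, this holds for every $q$ and every $\varphi$ in the countable family used above. Let $N,M\to\infty$, and then $q\to\infty$. ∎

### B.3. Proof for Section 4

*Proof of Corollary 4.3.* After reversing $\gamma$ if necessary, $d(\gamma(s),r(s))\le\delta$ for all $s$. A pseudotime $\tau_i$ of $x_i$ satisfies

$$d(x_i,\gamma(\tau_i))\le d(x_i,\gamma(s_i))\le2\delta,$$

so $d(r(\tau_i),r(s_i))\le4\delta$. The map $r^{-1}$ is uniformly continuous on $P$. For small $\delta$, each $|\tau_i-s_i|$ is therefore less than half the smallest gap between the $s_i$, and so $\tau_1<\dots<\tau_T$. ∎
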